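\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\sphere}{\mathbb S^2}
\newcommand{\cH}{\check H^1}

\title{Separating circles and sphere boundaries of hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Beeker and Lazarovich that a one-ended
hyperbolic group has boundary $\sphere$ if it has enough quasiconvex
codimension-1 surface subgroups and its first cohomology over $\Z/2$ vanishes at
infinity. The proof takes place in the boundary and uses no cube complex. It
also shows that the separating circles need not be limit sets of subgroups.
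\end{abstract}

\maketitle

\section{Introduction}

Cannon's Conjecture asserts that a hyperbolic group $G$ with
$\partial G\cong\sphere$ acts geometrically on $\mathbb H^3$. Markovic
\cite{Mar13} proved this for groups that act faithfully on their boundary and
have enough quasiconvex surface subgroups. By Kahn and Markovic \cite{KaMa12},
closed hyperbolic 3-manifold groups do have enough such subgroups. A proof of
the full conjecture has recently been announced in \cite{Ope26}; we make no use
of it.

Beeker and Lazarovich showed that, in the presence of enough surface subgroups,
the sphere boundary can itself be detected by cohomology. The terms in their
theorem are defined in Section \ref{sec:prelim}.

\begin{theorem}[Beeker--Lazarovich \cite{BeLa15}]\label{thm:BL}
If a one-ended hyperbolic group $G$ has enough quasiconvex codimension-1 surface
subgroups and has vanishing first cohomology over $\Z/2$ at infinity, then
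$\partial G\cong\sphere$.
\end{theorem}

Their proof cubulates $G$, studies how the limit sets of hyperplanes intersect,
and builds a parity function for each Jordan curve in $\partial G$ by two
successive approximations. In \cite{BeLa20} they classify the possible
boundaries without the cohomological assumption, under a restriction on the
intersections of the surface subgroups.

In this paper we deduce Theorem \ref{thm:BL} from the following statement, whose
proof needs none of these constructions.

\begin{theorem}[Main result]\label{thm:main}
Let $G$ be a one-ended hyperbolic group. Then $\partial G\cong\sphere$ if and
only if $\cH(\partial G;\Z/2)=0$ and any two distinct points of $\partial G$ are
separated by a Jordan curve.
\end{theorem}

As in \cite{BeLa15}, the sphere is recognized by the Kline characterization.

\begin{theorem}[Bing \cite{Bin46}]\label{thm:Kline}
Let $X$ be a compact, connected, locally connected, metrizable space with more
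than one point. If no pair of points separates $X$ and every Jordan curve
separates $X$, then $X\cong\sphere$.
\end{theorem}

The paper is organized as follows. Section \ref{sec:prelim} collects the standard
facts that we use. In Section \ref{sec:circles} we find small circles around
every point of $\partial G$, and deduce that no finite set separates. In Section
\ref{sec:Jordan} we prove that every Jordan curve $J$ separates. First, one of
the two sides of a separating circle has no first cohomology, and the group moves
$J$ into that side. This side then contains a minimal closed set $D\supseteq J$
to which the generator of $\cH(J;\Z/2)$ does not extend. The small circles force
$J$ to separate $D\setminus J$ from the complement of $D$.

Minimal sets of this kind are classical and are known as \emph{membranes}. Bing
and Borsuk \cite{BiBo65} used their homological version to study homogeneous
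ANRs, and Valov \cite[Theorem 1.2]{Val16} used the cohomological version. The
Mayer--Vietoris step in the proof of Theorem \ref{thm:Jordan} follows the pattern
of their arguments. Here the separating circles take the place of homogeneity and
the ANR property, neither of which is available in advance. Lemmas
\ref{lem:small} and \ref{lem:finite} have counterparts in
\cite[Sections 2 and 3]{BeLa15}, where they come from the cubulation and from
Bowditch's work on cut points. We prove both directly.

We close with an example that shows why the group is needed. The closed disc has
trivial first cohomology, no finite set separates it, and any two of its points
are separated by a Jordan curve. (For a point on the rim, use the outline of a
thin crescent with its tips on the rim.) Yet the rim does not separate. What
fails is Lemma \ref{lem:acyclic}: the rim lies in no proper closed subset with
trivial first cohomology.

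\section{Preliminaries}\label{sec:prelim}

\subsection{Boundaries of hyperbolic groups}

Let $G$ be a one-ended hyperbolic group and let $X=\partial G$. We use the
following facts.

\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} The space $X$ is compact, connected, metrizable and has more than
one point. The group $G$ acts on it by homeomorphisms, and every orbit is dense
(see \cite{KaBe02}).
\item\label{B2} The space $X$ is locally connected \cite{BeMe91,Swa96}.
\item\label{B3} Every $\xi\in X$ is a conical limit point \cite{Bow98,Bow99}. That
is, there are $g_n\in G$ and distinct $a,b\in X$ such that $g_n\xi\to a$, while
$g_n\to b$ uniformly on compact subsets of $X\setminus\{\xi\}$.
\end{enumerate}

A \emph{Jordan curve} is a subspace homeomorphic to a circle. A closed set
$C\subseteq X$ \emph{separates} $X$ if $X\setminus C$ is disconnected, and it
\emph{separates the points} $a,b$ if they lie in different components of
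$X\setminus C$. By \ref{B2} these components are open, so the second condition
says that there is a partition
\[
X=U\sqcup C\sqcup V,\qquad U,V\text{ open},\quad a\in U,\quad b\in V.
\]

\begin{definition}
The group $G$ has \emph{enough quasiconvex codimension-1 surface subgroups} if
any two distinct points of $X$ are separated by the limit set of a quasiconvex
codimension-1 subgroup which is a closed surface group.
\end{definition}

The limit set of a quasiconvex subgroup is homeomorphic to the boundary of that
subgroup. The separating limit sets above are therefore Jordan curves, and this
is all that we need to know about them.

\subsection{\v Cech cohomology}

From now on all cohomology has coefficients in $R=\Z/2$. For closed sets
$A\subseteq B$, a class in the \v Cech cohomology $\cH(A)$ \emph{extends} to $B$
if it is the restriction of a class in $\cH(B)$. For closed subsets of a compact
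metrizable space the following hold (see \cite[Chapters I and X]{EiSt52}).

\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} \emph{Mayer--Vietoris.} The sequence
$\cH(A\cup B)\to\cH(A)\oplus\cH(B)\to\cH(A\cap B)$ is exact.
\item\label{C2} \emph{Continuity.} If $\{D_i\}$ is a non-empty chain of closed
sets, then every class in $\cH(\bigcap_i D_i)$ extends to some $D_i$.
\item\label{C3} If $C$ is a Jordan curve then $\cH(C)\cong\Z/2$, and $\cH(K)=0$
for every closed $K\subsetneq C$.
\end{enumerate}

The last assertion follows from \ref{C2}, since such a $K$ is a decreasing
intersection of finite disjoint unions of arcs and points.

\subsection{Cohomology at infinity}

\begin{definition}[\cite{BeLa15}]
Let $G_0\le G$ be a finite index subgroup with a finite $K(G_0,1)$, and let $E$
be the universal cover of this complex. The group $G$ has \emph{vanishing first
cohomology over $\Z/2$ at infinity} if $\varinjlim_K H^1(E\setminus K)=0$, where
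$K$ runs over the compact subsets of $E$.
\end{definition}

Bestvina and Mess \cite[Corollary 1.3]{BeMe91} proved that
$H^2(\Gamma;R\Gamma)\cong\cH(\partial\Gamma;R)$ for every hyperbolic group
$\Gamma$ and every ring $R$. This translates the definition to the boundary.

\begin{lemma}\label{lem:infinity}
If $G$ has vanishing first cohomology over $\Z/2$ at infinity, then
$\cH(\partial G)=0$.
\end{lemma}

\begin{proof}
Since $E$ is contractible, $H^1(E\setminus K)\cong H^2(E,E\setminus K)$ naturally
in $K$. Thus the assumption says that $H^2_c(E)=0$. The action of $G_0$ on $E$ is
free and cocompact, so the compactly supported cellular cochains of $E$ compute
$H^*(G_0;RG_0)$ (see \cite[VIII.7]{Bro82}). Since $\partial G\cong\partial G_0$,
we get $\cH(\partial G)\cong H^2(G_0;RG_0)\cong H^2_c(E)=0$.
\end{proof}

\subsection{Standing assumptions}\label{subsec:standing}

We have seen that the hypotheses of Theorem \ref{thm:BL} imply the following:
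\begin{itemize}
\item $X$ is the boundary of a one-ended hyperbolic group $G$;
\item any two distinct points of $X$ are separated by a Jordan curve;
\item $\cH(X)=0$.
\end{itemize}
In the rest of the paper we assume only these three statements.

\section{Small circles and non-separation by finite sets}\label{sec:circles}

The dynamics of $G$ lets us separate a point from a closed set, and not just from
another point.

\begin{lemma}\label{lem:small}
Let $K\subseteq X$ be closed and let $\xi\in X\setminus K$. There is a partition
$X=U\sqcup C\sqcup V$ in which $C$ is a Jordan curve, $U$ and $V$ are open,
$\xi\in U$ and $K\subseteq V$.
\end{lemma}

\begin{proof}
Take $g_n,a,b$ as in \ref{B3}. Choose a Jordan curve $C'$ and a partition
$X=U'\sqcup C'\sqcup V'$ with $U',V'$ open, $a\in U'$ and $b\in V'$. For large
$n$ we have $g_n\xi\in U'$ and $g_nK\subseteq V'$. Translate the partition by
$g_n^{-1}$.
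\end{proof}

\begin{lemma}\label{lem:finite}
No finite set separates $X$.
\end{lemma}

\begin{proof}
Otherwise, let $F$ be a separating finite set of least cardinality, and write
$X\setminus F=P\sqcup Q$ with $P,Q$ open, $p\in P$ and $q\in Q$. Since $X$ is
connected, there is a point $\xi\in F$. Put $F'=F\setminus\{\xi\}$, and let
$X=U\sqcup C\sqcup V$ be given by Lemma \ref{lem:small} for $\xi$ and
$K=F'\cup\{p,q\}$. The curve $C$ is connected and misses $F$, so by symmetry we
may assume that $C\subseteq P$. Then
\[
X\setminus F'=(P\cup U)\sqcup(Q\cap V)
\]
is a partition into open sets, which contain $p$ and $q$ respectively. This
contradicts the choice of $F$.
\end{proof}

\section{Separation by Jordan curves}\label{sec:Jordan}

\begin{lemma}\label{lem:acyclic}
Every Jordan curve $J\subseteq X$ lies in a closed set $A\ne X$ with $\cH(A)=0$.
\end{lemma}

\begin{proof}
Choose a partition $X=U\sqcup C\sqcup V$ with $C$ a Jordan curve and $U,V$ open
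and non-empty. Since $\cH(X)=0$, \ref{C1} gives an injection
\[
\cH(X\setminus U)\oplus\cH(X\setminus V)\hookrightarrow\cH(C)\cong\Z/2 .
\]
Hence one of the summands vanishes, say $\cH(X\setminus U)=0$.

We have $J\ne X$, because $\cH(J)\neq0$. Apply \ref{B3} to a point outside $J$ to
obtain elements $g_n$ that converge uniformly on $J$ to a point $b$. By \ref{B1}
there is $h\in G$ with $hb\in V$. For large $n$ the element $g=hg_n$ satisfies
$gJ\subseteq V$, and we take $A=g^{-1}(X\setminus U)$.
\end{proof}

\begin{theorem}\label{thm:Jordan}
Every Jordan curve $J\subseteq X$ separates $X$.
\end{theorem}

\begin{proof}
Let $A$ be as in Lemma \ref{lem:acyclic}, and let $\alpha$ be the non-zero class
in $\cH(J)$. Consider the closed sets $D$ with $J\subseteq D\subseteq A$ to which
$\alpha$ does not extend. The set $A$ is one of them, and by \ref{C2} so is the
intersection of any chain of them. By Zorn's Lemma there is a minimal such set
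$D$. Note that $D\ne J$, since $\alpha$ extends to $J$, and that $D\ne X$, since
$A\neq X$.

Let $W$ be a component of $X\setminus D$. It is open by \ref{B2}, and
$\overline W\subseteq W\cup D$. We claim that $\overline W\subseteq W\cup J$.

Suppose not, and let $\xi\in\overline W\cap(D\setminus J)$. Pick $w\in W$, and let
$X=U\sqcup C\sqcup V$ be given by Lemma \ref{lem:small} for $\xi$ and
$K=J\cup\{w\}$. The connected set $W$ meets both $U$ and $V$, so it meets $C$. As
$W$ is disjoint from $D$, the closed set $D\cap C$ is a proper subset of $C$.
Hence $\cH(D\cap C)=0$ by \ref{C3}.

Now $D$ is the union of the closed sets $D\setminus U$ and $D\setminus V$, whose
intersection is $D\cap C$. So by \ref{C1}, the restriction map
\[
\cH(D)\to\cH(D\setminus U)\oplus\cH(D\setminus V)
\]
is onto. In particular, every class on $D\setminus U$ extends to $D$. But
$D\setminus U$ contains $J$ and omits $\xi$, so $\alpha$ extends to
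$D\setminus U$ by minimality. Therefore $\alpha$ extends to $D$. This
contradiction proves the claim.

By the claim, the non-empty set $W$ is both open and closed in $X\setminus J$. It
is disjoint from the non-empty set $D\setminus J$, so $X\setminus J$ is
disconnected.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:BL}]
The sphere clearly satisfies the two conditions in Theorem \ref{thm:main}.
Conversely, if $X=\partial G$ satisfies them, then \ref{B1}, \ref{B2}, Lemma
\ref{lem:finite} and Theorem \ref{thm:Jordan} supply the hypotheses of Theorem
\ref{thm:Kline}, and so $X\cong\sphere$. Theorem \ref{thm:BL} follows by
Subsection \ref{subsec:standing}.
\end{proof}

\begin{remark}
The proof works over any integral domain $R$ in place of $\Z/2$. The coefficients
matter only in Lemma \ref{lem:acyclic}, where it is enough that $R$ contains no
direct sum of two non-zero ideals.
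\end{remark}

\begin{remark}
If separation of two points is defined by a partition $X=U\sqcup C\sqcup V$
rather than by components, then the deep fact \ref{B2} need not be quoted. Indeed,
the proof of Lemma \ref{lem:small} does not use it. In that lemma $U\cup C$ is
connected: a relatively open and closed subset of it that misses $C$ is open and
closed in $X$, hence empty. So every point of $X$ has arbitrarily small connected
neighborhoods, which gives \ref{B2}.
\end{remark}

\end{document}
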